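\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\re}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Why does a small 3D star-shaped scatterer stay small for all times?\\ A short proof in the time domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kachanovska and Savchuk proved that a sound-soft star-shaped obstacle of size $\re$ in $\R^3$ can be replaced by a point source with an error $O(\re^2)$ uniformly in time, and that both the error and the scattered field eventually decay at a rate of order $1/\re$. Their proof relies on non-trapping resolvent estimates. We derive both results from one differential inequality, obtained by applying the Radon transform to Morawetz's dilation identity. No resolvent bound or local energy decay theorem is used. The argument needs less regular data, gains a factor $\re^2$ at large times, and gives constants independent of the shape of the obstacle.
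\end{abstract}

\section{Introduction and problem setting}
\subsection{Introduction}
Time-domain asymptotic models for small sound-soft obstacles have been justified in \cite{barucq} for a sphere and in \cite{swy} for clusters of particles. To use such a model in a long simulation, one has to know whether its error grows with time. Following a question of P.~Martin, Kachanovska and Savchuk \cite{ks} showed that for one star-shaped particle in $\R^3$ it does not.

Their analysis takes place in the Laplace domain. Its main input is a bound on the continued cut-off resolvent of a non-trapping obstacle, which rests on propagation of singularities \cite{melrose}. This bound is carried to the far field by a Krein-type formula, and to the time domain by a deformation of the contour. The error of the model is then estimated separately at high and low frequencies, the latter with boundary integral operators.

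Here we prove the two theorems of \cite{ks} by integration by parts. The facts taken for granted are Plancherel's theorem, Kirchhoff's formula, the basic theory of the Dirichlet problem for the wave equation (well-posedness, smoothness for smooth data, finite speed), and the classical properties of the electrostatic potential of a conductor. In particular, exponential decay is proved rather than quoted.

\subsection{Problem setting}
We keep the setting of \cite{ks}. All functions are real-valued, $B_r$ is the open ball of radius $r$ about the origin, and $\Box=\partial_t^2-\Delta$. Let $\Omega\subseteq B_1$ be a $C^\infty$ domain in $\R^3$ that contains $0$ and has a connected exterior. Put
\[
\Omega^\re:=\re\Omega,\qquad \Gamma^\re:=\partial\Omega^\re,\qquad \Omega^{\re,c}:=\R^3\setminus\overline{\Omega^\re}.
\]
The unit normal $n$ always points out of the obstacle. The initial data $u_0\in H^{k+1}(\R^3)$, $v_0\in H^k(\R^3)$, $k\in\mathbb N$, are supported in $\mathcal O_0:=B_{R_0}\setminus\overline{B_{r_0}}$, where $R_0>r_0>1$. The total field $u^\re$ and the incident field $u^{inc}$ both have Cauchy data $(u_0,v_0)$ at $t=0$, and for $t>0$ satisfy
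\[
\Box u^\re=0\ \text{ in }\Omega^{\re,c},\qquad u^\re=0\ \text{ on }\Gamma^\re,\qquad\qquad \Box u^{inc}=0\ \text{ in }\R^3.
\]
The scattered field is $u^\re_{sc}:=u^\re-u^{inc}$. A function is called \emph{causal} if it vanishes for $t<0$, and we extend these three fields causally.

\subsection{Questions studied in the paper}
\begin{assumption}\label{as:star}
There is $x_0\in\Omega$ such that $(x-x_0)\cdot n(x)\ge0$ for all $x\in\partial\Omega$.
\end{assumption}
This holds whenever each ray from $x_0$ meets $\partial\Omega$ exactly once, as is assumed in \cite{ks}, because the segment $[x_0,x)$ then lies in $\Omega$. We do not need the additional curvature condition of \cite{ks}. The fields are observed in $K_\ff:=B_{R_\ff}\setminus\overline{B_{r_\ff}}$, where $R_\ff>r_\ff>1$. The two questions of \cite{ks} are the following.

\medskip\noindent
\textbf{Question 1. How large is $u^\re_{sc}(t)$ in $L^2(K_\ff)$, in terms of $\re$ and $t$?}

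\medskip\noindent
\textbf{Question 2. How large, in the same norm, is the error of the point-source model?}

\medskip
Section \ref{sec:decay} answers the first question (Theorem \ref{th:1}) by means of an estimate for general Dirichlet data. Section \ref{sec:model} and Appendix \ref{app} apply the same estimate to the second one (Theorem \ref{th:2}).

\section{Local decay estimates}\label{sec:decay}
We measure the data by $E_0^k:=\frac12\big(\|u_0\|_{H^{k+1}(\R^3)}^2+\|v_0\|_{H^k(\R^3)}^2\big)$, and set $\gamma:=1/48$.

\begin{theorem}\label{th:1}
Let Assumption \ref{as:star} hold, $k\ge1$ and $0<\re\le1/4$. Then, for $t=R_0+R_\ff+\tau\ge0$,
\[
\|u^\re_{sc}(t)\|_{L^2(K_\ff)}\le C_k
\begin{cases}
\re\sqrt{E_0^k},&\tau\le0,\\[2pt]
\re^{k+1}\e^{-\gamma\tau/\re}\sqrt{E_0^k},&\tau>0,
\end{cases}
\]
where $C_k$ depends on $k$ only.
\end{theorem}

This contains \cite[Theorem 1]{ks}, which has $k\ge6$, the factor $\re^{k-1}$ in place of $\re^{k+1}$, an unspecified rate $\gamma_\Omega>0$, and a constant depending on the geometry.

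\begin{remark}
The tools used below are classical. The dilation multiplier goes back to Morawetz \cite{mor61}; the underlying identity is also attributed to Protter, see \cite{hz}. The function $h_s$ of Section \ref{sec:source} is, up to normalization, the free translation representation of Lax and Phillips \cite[Chapter IV]{lp}; for its use with a perturbed equation see also \cite{mu}. Exponential decay outside a star-shaped obstacle is due to Lax, Morawetz and Phillips \cite{lmp}. There and in \cite{mor66}, it is obtained by iterating a weaker decay estimate with the help of the Huygens principle. Closest to our argument is \cite{mor72}, revisited in \cite{hz}, where the dilation multiplier and the outgoing condition are combined for a single resonant state. Cutting off the Dirichlet data at the scale $\re$ is done in \cite{ks} as well.
\end{remark}

\subsection{Strategy of the proof of Theorem \ref{th:1} and notation}
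A cut-off turns the Dirichlet data into a source supported in a ball of radius $\rho\sim\re$. After integration over the planes $x\cdot\omega=s$, the wave equation becomes a transport equation for $|s|\ge\rho$. It thus suffices to control the energy in $|s|<\rho$, and Morawetz's identity shows that this energy leaves within a time $O(\rho)$.

We write $\lesssim$ for inequalities whose constant depends at most on $k$. The norm and scalar product of $L^2(\R^3)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. For fixed $\re$ and $t$, the fields estimated in Theorems \ref{th:1} and \ref{th:2} depend continuously in $L^2(K_\ff)$ on $(u_0,v_0)\in H^2\times H^1$. By mollification, we may and do assume that $u_0,v_0\in C_c^\infty(\mathcal O_0)$.

For $\varphi\in C_c^\infty(\R^3)$ and $(s,\omega)\in\R\times\mathbb S^2$, let
\[
\cR\varphi(s,\omega):=\frac1{\sqrt8\,\pi}\int_{x\cdot\omega=s}\varphi\,dS,\qquad J\varphi:=\partial_s\cR\varphi,\qquad A\varphi:=x\cdot\nabla\varphi+\varphi.
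\]
Let $\cH:=L^2(\R\times\mathbb S^2)$. The words \emph{even} and \emph{odd} refer to the map $(s,\omega)\mapsto(-s,-\omega)$. Thus $\cR\varphi$ is even, $J\varphi$ is odd, and even functions are orthogonal to odd ones in $\cH$. We recall some standard facts.

\begin{lemma}\label{lem:radon}
$J$ extends to an isometry from $L^2(\R^3)$ into $\cH$. If $\varphi=0$ for $|x|>r$, then $J\varphi=0$ for $|s|>r$. If $\varphi\in H^1(\R^3)$ has compact support, then
\[
\|\partial_sJ\varphi\|_\cH=\|\nabla\varphi\|,\qquad JA\varphi=s\,\partial_sJ\varphi.
\]
\end{lemma}
\begin{proof}
By density, let $\varphi\in C_c^\infty(\R^3)$. The support property is clear. The Fourier transform of $\cR\varphi$ in $s$ is $\xi\mapsto\hat\varphi(\xi\omega)/(\sqrt8\,\pi)$. Hence
\[
\|J\varphi\|_\cH^2=\frac1{16\pi^3}\int_{\mathbb S^2}\int_\R|\hat\varphi(\xi\omega)|^2\xi^2\,d\xi\,d\omega=\|\varphi\|^2,
\]
and $\cR\partial_j\varphi=\omega_j\partial_s\cR\varphi$, which gives the first identity. Since $A\varphi=\operatorname{div}(x\varphi)-2\varphi$, we also get $\cR A\varphi=\partial_s(s\cR\varphi)-2\cR\varphi=sJ\varphi-\cR\varphi$. Differentiating in $s$ gives the second.
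\end{proof}

\subsection{Decay for a source close to the obstacle}\label{sec:source}
\begin{proposition}\label{prop:main}
Let $D$ be a $C^\infty$ domain with $\overline D\subset B_\rho$ and $x\cdot n\ge0$ on $\partial D$, and let $D^c:=\R^3\setminus\overline D$. Let $0\le\lambda\le1/(16\rho)$. Assume that $f$ is causal, vanishes for $|x|>\rho$, and $\e^{\lambda t}f\in L^2(\R\times D^c)$. Let $w$ be the causal finite-energy solution of
\[
\Box w=f\ \text{ in }\R\times D^c,\qquad w=0\ \text{ on }\R\times\partial D,
\]
extended by zero to $D$. Then, for all $T,R\ge0$,
\[
\|w(T)\|_{L^2(B_{R+\rho})}\le8\rho^{3/2}\,\e^{-\lambda(T-R)}\,\|\e^{\lambda t}f\|_{L^2(\R\times D^c)}.
\]
\end{proposition}

\begin{proof}
By density and the energy inequality, we may take $f\in C_c^\infty\big((0,\infty)\times(B_\rho\cap D^c)\big)$. Then $w$ is smooth in $D^c$ up to the boundary, and $w(t)$, $w_t(t)$ are compactly supported Lipschitz functions on $\R^3$. Define
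\[
h:=(\partial_t-\partial_s)\cR w=\cR w_t-Jw,\qquad\text{so that}\qquad h_s=Jw_t-\partial_sJw .
\]
By Lemma \ref{lem:radon}, $h(t,\cdot)\in H^1(\R;L^2(\mathbb S^2))$. We write $|h|$, $|h_s|$ for norms in $L^2(\mathbb S^2)$, and put
\[
N(t):=\int_{-\rho}^\rho|h_s(t,s)|^2\,ds,\qquad F(t):=\int_{-\rho}^\rho(\rho-s)\,|h_s(t,s)|^2\,ds.
\]
Note that $0\le F\le2\rho N$.

\medskip\noindent
\emph{Step 1: $F$ and $N$ control $w$.} For $|s|\ge\rho$, the plane $x\cdot\omega=s$ misses $\overline D$ and the support of $f$. There $h$ is smooth and $(\partial_t+\partial_s)h=\cR\Box w=0$. As $h$ is causal, it follows that
\begin{equation}\label{eq:transport}
h(t,s)=0\quad\text{for }s\le-\rho,\qquad h(t,s)=h(t-s+\rho,\rho)\quad\text{for }s\ge\rho .
\end{equation}
If $\varphi\in L^2(\R^3)$ vanishes outside $B_{R+\rho}$, then $J\varphi=0$ for $|s|>R+\rho$, and $(w,\varphi)=-(h,J\varphi)_\cH$ by parity. Taking the supremum over $\|\varphi\|=1$ and using \eqref{eq:transport}, we get
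\[
\|w(T)\|^2_{L^2(B_{R+\rho})}\le\int_{-\rho}^\rho|h(T,s)|^2\,ds+\int_{T-R}^T|h(t,\rho)|^2\,dt .
\]
Since $h(t,-\rho)=0$, we have $|h(t,s)|^2\le2\rho\int_{-\rho}^s|h_s(t,s')|^2\,ds'$ for $|s|\le\rho$. Therefore
\begin{equation}\label{eq:control}
\|w(T)\|^2_{L^2(B_{R+\rho})}\le2\rho\Big(F(T)+\int_{T-R}^TN(t)\,dt\Big).
\end{equation}

\noindent
\emph{Step 2: Morawetz's identity.} Let $\mathcal E:=\|w_t\|^2+\|\nabla w\|^2$, so that $\mathcal E'=2(f,w_t)$. In $D^c$,
\[
2w_t\,Aw_t=\operatorname{div}(x\,w_t^2)-w_t^2,\qquad 2\Delta w\,Aw=\operatorname{div}\big(2Aw\,\nabla w-x|\nabla w|^2\big)-|\nabla w|^2 .
\]
We integrate both identities over $D^c$. On $\partial D$ we have $w=w_t=0$ and $\nabla w=n\,\partial_nw$. Hence $M:=\rho\,\mathcal E+2(w_t,Aw)$ satisfies
\begin{equation}\label{eq:morawetz}
M'=2(f,\rho w_t+Aw)-\mathcal E-\int_{\partial D}(x\cdot n)(\partial_nw)^2\,dS\ \le\ 2(f,\rho w_t+Aw)-\mathcal E .
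\end{equation}

\noindent
\emph{Step 3: the same inequality in terms of $h$.} The odd and even parts of $h_s$ are $Jw_t$ and $-\partial_sJw$. So Lemma \ref{lem:radon} gives
\[
\int_\R|h_s|^2\,ds=\mathcal E,\qquad\int_\R s\,|h_s|^2\,ds=-2(Jw_t,s\,\partial_sJw)_\cH=-2(w_t,Aw).
\]
Thus $M=\int_\R(\rho-s)|h_s|^2\,ds$. By \eqref{eq:transport} and an integration by parts,
\[
(F-M)'=\frac{d}{dt}\int_\rho^\infty(s-\rho)|h_s|^2\,ds=\int_\rho^\infty|h_s|^2\,ds=\mathcal E-N .
\]
Next, the odd part of $(\rho-s)h_s$ is $\rho Jw_t+s\,\partial_sJw=J(\rho w_t+Aw)$, while $Jf$ is odd and vanishes for $|s|>\rho$. Hence
\[
2(f,\rho w_t+Aw)=2\big(Jf,(\rho-s)h_s\big)_\cH\le4\rho\|f\|\sqrt N\le\tfrac12N+8\rho^2\|f\|^2 .
\]
With the last two relations, \eqref{eq:morawetz} becomes
\begin{equation}\label{eq:key}
F'+\tfrac12N\le8\rho^2\|f\|^2 .
\end{equation}
We multiply by $\e^{2\lambda t}$, use $2\lambda F\le4\lambda\rho N\le N/4$, and integrate:
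\[
\e^{2\lambda T}F(T)+\frac14\int_{-\infty}^T\e^{2\lambda t}N(t)\,dt\le8\rho^2\|\e^{\lambda t}f\|^2_{L^2(\R\times D^c)} .
\]
The right-hand side of \eqref{eq:control} is at most $8\rho\,\e^{-2\lambda(T-R)}$ times the left-hand side here.
\end{proof}

\subsection{From sources to Dirichlet data}
From now on Assumption \ref{as:star} holds and $0<\re\le1/4$. Let
\[
Q^\re:=B_{2\re}\cap\Omega^{\re,c},\qquad [g]_\lambda:=\sup_{x\in Q^\re}\|\e^{\lambda t}g(\cdot,x)\|_{L^2(\R)} .
\]

\begin{corollary}\label{cor}
Let $z\in C^1(\R;H^1(\Omega^{\re,c}))$ and $g\in C^1(\R;H^1(Q^\re))\cap C^2(\R\times Q^\re)$ be causal. Assume that $\Box z=0$ in $\Omega^{\re,c}$ and $z+g=0$ on $\Gamma^\re$. Then, for $0\le\lambda\le\gamma/\re$ and $t\ge0$,
\[
\|z(t)\|_{L^2(K_\ff)}\lesssim\e^{-\lambda(t-R_\ff)}\big(\re[g]_\lambda+\re^2[\nabla g]_\lambda+\re^3[\Box g]_\lambda\big).
\]
\end{corollary}
\begin{proof}
Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and let $\chi_\re(x):=\chi(x/\re)$. The function $w:=z+\chi_\re g$ vanishes on $\Gamma^\re$, equals $z$ on $K_\ff$, and solves
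\[
\Box w=f:=\chi_\re\Box g-2\nabla\chi_\re\cdot\nabla g-g\,\Delta\chi_\re .
\]
Since $Q^\re$ has volume $O(\re^3)$,
\[
\|\e^{\lambda t}f\|_{L^2(\R\times\Omega^{\re,c})}\lesssim\re^{3/2}\big(\re^{-2}[g]_\lambda+\re^{-1}[\nabla g]_\lambda+[\Box g]_\lambda\big).
\]
Now apply Proposition \ref{prop:main} with the origin moved to $\re x_0$, $\rho=3\re$ and $R=R_\ff$. The balls about $\re x_0$ of radii $\rho$ and $R+\rho$ contain $\overline{B_{2\re}}$ and $K_\ff$ respectively, and $1/(16\rho)=\gamma/\re$.
\end{proof}

The Dirichlet data of the scattered field are controlled by the next lemma.

\begin{lemma}\label{lem:inc}
Let $|x|\le1/2$, and let $\partial^\alpha$ be a space-time derivative of order at most $k$. Then $\partial^\alpha u^{inc}(\cdot,x)$ is supported in $[1/2,R_0+|x|]$, and $\|\partial^\alpha u^{inc}(\cdot,x)\|_{L^2(\R)}\lesssim\sqrt{E_0^k}$.
\end{lemma}
\begin{proof}
For $t\ge0$, $\partial^\alpha u^{inc}$ is a free wave. Its Cauchy data $(\psi_0,\psi_1)$ are supported in $\mathcal O_0$ and have norm $\lesssim\sqrt{E_0^k}$ in $H^1\times L^2$. Kirchhoff's formula
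\[
\partial^\alpha u^{inc}(t,x)=\frac1{4\pi}\int_{\mathbb S^2}(\psi_0+t\,\omega\cdot\nabla\psi_0+t\,\psi_1)(x+t\omega)\,d\omega
\]
gives the support property. For $t\ge1/2$ it also gives
\[
|\partial^\alpha u^{inc}(t,x)|^2\lesssim t^2\int_{\mathbb S^2}\big(\psi_0^2+|\nabla\psi_0|^2+\psi_1^2\big)(x+t\omega)\,d\omega,
\]
and it remains to integrate in $t$.
\end{proof}

In particular, $u^\re_{sc}$ vanishes for $t\le1/2$, and so does $u^{inc}$ on $B_{2\re}$. Their causal extensions are therefore smooth.

\subsection{Proof of Theorem \ref{th:1}}
We apply Corollary \ref{cor} to $z=u^\re_{sc}$ and $g=u^{inc}$, for which $\Box g=0$. With $\lambda=0$, Lemma \ref{lem:inc} gives the first bound, for all $t\ge0$.

Now let $\lambda=\gamma/\re$. For $\psi\in C_c^\infty(\R)$ we have $\lambda\int\e^{2\lambda t}\psi^2\,dt=-\int\e^{2\lambda t}\psi\psi'\,dt$, and hence
\[
\|\e^{\lambda t}\psi\|_{L^2(\R)}\le\lambda^{-1}\|\e^{\lambda t}\psi'\|_{L^2(\R)} .
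\]
We use this $k$ times for $g$ and $k-1$ times for $\nabla g$, and then apply Lemma \ref{lem:inc}:
\[
\re[g]_\lambda+\re^2[\nabla g]_\lambda\lesssim\re^{k+1}\big([\partial_t^kg]_\lambda+[\partial_t^{k-1}\nabla g]_\lambda\big)\lesssim\re^{k+1}\e^{\lambda(R_0+2\re)}\sqrt{E_0^k}.
\]
As $\e^{2\lambda\re}=\e^{2\gamma}$, Corollary \ref{cor} gives the second bound.\qed

\section{Long-time accuracy of the point-source model of \cite{swy}}\label{sec:model}
Let $\sigma^\re$ be the equilibrium density of $\Gamma^\re$, that is, the density whose potential
\[
\phi^\re(x):=\int_{\Gamma^\re}\frac{\sigma^\re(y)}{4\pi|x-y|}\,d\Gamma_y
\]
equals $1$ on $\Gamma^\re$. Let $c^\re:=\int_{\Gamma^\re}\sigma^\re\,d\Gamma$ be the capacitance. The model of \cite{swy} is
\[
u^\re_{app}:=-c^\re U,\qquad U(t,x):=\frac{a(t-|x|)}{4\pi|x|},\qquad a(t):=u^{inc}(t,0).
\]

\begin{theorem}\label{th:2}
Let Assumption \ref{as:star} hold, $k\ge2$ and $0<\re\le1/4$. Then, for $t=R_0+R_\ff+\tau\ge0$,
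\[
\|u^\re_{sc}(t)-u^\re_{app}(t)\|_{L^2(K_\ff)}\le
\begin{cases}
C\re^2\sqrt{E_0^2},&\tau\le0,\\[2pt]
C_k\,\re^{k+1}\e^{-\gamma\tau/\re}\sqrt{E_0^k},&\tau>0,
\end{cases}
\]
where $C$ is an absolute constant and $C_k$, $\gamma$ are those of Theorem \ref{th:1}.
\end{theorem}
\begin{proof}
\textbf{The case $\tau>0$.} By Lemma \ref{lem:inc}, $a$ vanishes on $[R_0,\infty)$. Thus $u^\re_{app}(t)=0$ on $K_\ff$, and Theorem \ref{th:1} applies.

\textbf{The case $\tau\le0$.} This is a second application of Corollary \ref{cor}, given in Appendix \ref{app}.
\end{proof}

Theorem \ref{th:2} contains \cite[Theorem 2]{ks}, which requires $k\ge7$ and has the factor $\re^{k-1}$ for $\tau>0$.

\medskip\noindent
\textbf{Back to the question in the title.} By \eqref{eq:key}, the obstacle retains the energy it receives only for a time $O(\re)$. The mismatch that the model leaves in the boundary condition is therefore radiated away before it can accumulate.

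\section{Discussion of the results}
The powers $\re$ and $\re^2$ for $\tau\le0$ cannot be improved. Indeed, let $\Omega=B_1$, $r=|x|$ and $(u_0,v_0)=(b(r)/r,\,b'(r)/r)$ with $b\in C_c^\infty(r_0,R_0)$. Then
\[
u^\re_{sc}=\frac{b(t-r)-b(t-r+2\re)}{r},\qquad u^\re_{app}=-\frac{2\re\,b'(t-r)}{r}.
\]
On the other hand, we have not tried to optimize $\gamma=1/48$. The sharp resonance-free strip for star-shaped obstacles is due to Ralston \cite{ralston}, see also \cite{hz}.

Star-shapedness was used only for the sign of the boundary term in \eqref{eq:morawetz}. The Huygens principle enters through Lemma \ref{lem:inc} and through the support property of $J$. In two dimensions the corresponding isometry involves a half-derivative in $s$, which is non-local, and the argument does not apply.

\appendix
\section{Proof of Theorem \ref{th:2} for $\tau\le0$}\label{app}
The proof below is valid for all $t\ge0$, and uses Lemma \ref{lem:inc} with $k=2$. We compare both fields with the retarded potential
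\[
S(t,x):=\int_{\Gamma^\re}U(t,x-y)\,\sigma^\re(y)\,d\Gamma_y,
\]
writing $u^\re_{sc}-u^\re_{app}=(u^\re_{sc}+S)-(S+u^\re_{app})$. This is the time-domain form of the splitting in \cite[Appendix A]{ks}.

Recall that $\phi^\re=1$ in $\Omega^\re$, and that in $\Omega^{\re,c}$ the function $\phi^\re$ is harmonic and smooth up to the boundary. By the maximum principle $0\le\phi^\re\le1$, so the jump relation gives $\sigma^\re=-\partial_n\phi^\re\ge0$. Since $|y|\le\re$ on $\Gamma^\re$, the equality $\phi^\re(0)=1$ yields
\begin{equation}\label{eq:cap}
\|\sigma^\re\|_{L^1(\Gamma^\re)}=c^\re\le4\pi\re .
\end{equation}

\noindent
\emph{The term $z:=u^\re_{sc}+S$.} From $a(t-r)=a(t)-r\int_0^1a'(t-\theta r)\,d\theta$ we obtain
\[
S=a\,\phi^\re-q,\qquad q(t,x):=\frac1{4\pi}\int_{\Gamma^\re}\int_0^1a'(t-\theta|x-y|)\,d\theta\ \sigma^\re(y)\,d\Gamma_y .
\]
The function $q$ is causal and smooth away from $\Gamma^\re$, and it is Lipschitz together with its time derivatives. Also, $\Box S=0$ in $\Omega^{\re,c}$ and $S=0$ for $|x|>t$. Put $g:=u^{inc}-a+q$. Then
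\[
z+g=u^\re-a\,(1-\phi^\re)
\]
vanishes on $\Gamma^\re$, so $z$ and $g$ satisfy the hypotheses of Corollary \ref{cor}. The same identity shows that $\Box g=-a''(1-\phi^\re)$ in $Q^\re$. By Minkowski's inequality and \eqref{eq:cap},
\[
[q]_0\le\re\|a'\|_{L^2(\R)},\qquad[\nabla q]_0\le\re\|a''\|_{L^2(\R)},\qquad[u^{inc}-a]_0\le2\re\sup_{|x|\le2\re}\|\nabla u^{inc}(\cdot,x)\|_{L^2(\R)} .
\]
Hence Lemma \ref{lem:inc} gives $[g]_0\lesssim\re\sqrt{E_0^2}$ and $[\nabla g]_0+[\Box g]_0\lesssim\sqrt{E_0^2}$. By Corollary \ref{cor} with $\lambda=0$,
\[
\|z(t)\|_{L^2(K_\ff)}\lesssim\re^2\sqrt{E_0^2}.
\]

\noindent
\emph{The term $S+u^\re_{app}$.} It equals $\int_{\Gamma^\re}\big(U(t,x-y)-U(t,x)\big)\sigma^\re(y)\,d\Gamma_y$. For $|y|\le\re$,
\[
\|U(t,\cdot-y)-U(t,\cdot)\|_{L^2(K_\ff)}\le\re\,\|\nabla U(t,\cdot)\|_{L^2(\R^3\setminus B_{1/2})}\lesssim\re\,\|a\|_{H^1(\R)},
\]
where the last step is an integration in polar coordinates. By \eqref{eq:cap} and Lemma \ref{lem:inc},
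\[
\|S(t)+u^\re_{app}(t)\|_{L^2(K_\ff)}\lesssim\re^2\sqrt{E_0^2}.
\]
Adding the two bounds completes the proof.\qed

\end{document}
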